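# A short proof of the quenched invariance principle for percolation clusters with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Croydon and Kumagai proved that random walk on a supercritical percolation cluster in a half-space or orthant converges to reflecting Brownian motion, for almost every configuration and from arbitrary starting points. We give a short proof by showing that the resolvent on a large box converges uniformly. It uses one classical connectivity estimate and no earlier result on random walks in random media, not even the invariance principle on $\mathbb Z^d$. It also removes the moment assumption from their theorem on random conductances.

## 1. Introduction

Let $d=d_1+d_2\ge2$, $\mathbb L=\mathbb Z_+^{d_1}\times\mathbb Z^{d_2}$ and $H=\mathbb R_+^{d_1}\times\mathbb R^{d_2}$. Consider bond percolation on $\mathbb L$ with $p>p_c(\mathbb Z^d)$. This is the whole supercritical phase of $\mathbb L$ [GM]. Let $\mathcal C$ be the infinite cluster, and let $Y$ be the variable speed random walk on $\mathcal C$, which crosses each adjacent open edge at rate 1.

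**Theorem 1.** *There is a deterministic $c\in(0,\infty)$ such that the following holds for almost every configuration. Whenever $x_n\in n^{-1}\mathcal C$ and $x_n\to x\in H$, the process $(n^{-1}Y_{n^2t})_{t\ge0}$ started from $x_n$ converges in law, in the Skorokhod topology, to $(X_{ct})_{t\ge0}$. Here $X$ is normally reflecting Brownian motion on $H$ started from $x$.*

**Theorem 2.** *Let $(\mu_e)$ be i.i.d. with values in $\{0\}\cup[b,\infty)$, where $b>0$, and suppose $\mathbb P(\mu_e>0)>p_c(\mathbb Z^d)$. Call $e$ open if $\mu_e>0$. Then Theorem 1 holds for the walk that crosses $e$ at rate $\mu_e$.*

### Previous results

For $d_1=0$ and a fixed starting vertex, Theorem 1 is due to Sidoravicius and Sznitman [SS] ($d\ge4$), Berger and Biskup [BB], and Mathieu and Piatnitski [MP], building on Barlow's heat kernel bounds [Ba]. General i.i.d. conductances on $\mathbb Z^d$ are treated in [ABDH]. A later whole-space proof [DNS] uses isoperimetry and Moser iteration.

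For $d_1\ge1$, Theorem 1 is the main theorem of Chen, Croydon and Kumagai [CCK, Theorem 1.1]. They also prove Theorem 2 under the extra assumption $\mathbb E\mu_e<\infty$ [CCK, Theorem 3.17]. Their proof has five parts:

- an extension of the whole-space theorem to moving starting points;
- estimates on holes, chemical distances and Poincaré inequalities in $\mathbb L$;
- two-sided heat kernel bounds and a Harnack inequality;
- tightness, and the construction of subsequential limiting Hunt processes;
- identification of these limits by a Dirichlet form extension theorem.

I know of no other proof for clusters with boundary. Biskup [Bi, §8.2] discusses an approach by reflection for strictly positive conductances.

### What is new

The proof below needs none of these five parts, and it includes the case $d_1=0$. The removal of the moment assumption in Theorem 2 is also new, to my knowledge.

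We solve a resolvent equation on the giant cluster of a box. Compactness and the ergodic theorem give convergence in mean (§5). A level set argument makes the convergence uniform (§6). The Trotter–Kurtz theorem then gives convergence of the processes from all starting points, with no separate proof of tightness (§7).

The individual techniques are known. Extending functions off the cluster, at the cost of a weight with all moments, follows Armstrong and Dario [AD]. Sections 4 and 5 use the standard projection of stochastic homogenization and Tartar's oscillating test functions; see [JKO], and [MP, Fa] for homogenization on clusters. The level set argument is that of De Giorgi and Stampacchia [St]. Mean convergence is upgraded to uniform convergence, for the corrector, in [ADS, DNS].

## 2. Notation and quoted results

Sample percolation on all of $\mathbb Z^d$. Let $\mu_{xy}\in\{0,1\}$ be the edge states, $\tau_x$ the shifts, $\mathcal C_\infty$ the infinite cluster of $\mathbb Z^d$, and $\theta=\mathbb P(0\in\mathcal C_\infty)>0$. Distances and diameters are in $\ell^\infty$.

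A *box* of radius $r\in\{1,2,\dots\}$ is a set $B(y,r)=y+\{-r,\dots,r\}^d$ with $y\in\mathbb Z^d$. Its clusters are formed using only the open edges inside it. The box is *good* if exactly one of its clusters has diameter at least $r$, and that cluster has diameter $2r$. We denote this cluster by $\Gamma(B)$.

Fix a cube $K=z+[-M,M]^d$ with $z\in\mathbb Z^d$ and $M\in\mathbb N$, and put $\Lambda_n=nK\cap\mathbb Z^d$. Cut $K$ into $|\Lambda_n|$ equal cubes, one for each $x\in\Lambda_n$, and identify functions on $\Lambda_n$ with step functions on $K$. Integrals and norms $\|\cdot\|_q$ refer to normalized Lebesgue measure on $K$, so $\int h=|\Lambda_n|^{-1}\sum_xh(x)$. Set
$$V(h)=\frac n{|\Lambda_n|}\sum_{\{x,y\}}|h(x)-h(y)|,$$
where the sum is over all edges of $\Lambda_n$, open or closed. Up to a constant factor, $V(h)$ is the total variation of the step function $h$.

A random variable $F$ and a smooth function $\varphi$ on $\mathbb R^d$ define functions on $\Lambda_n$ by
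$$[F](x)=F(\tau_x\omega),\qquad \varphi^{(n)}(x)=\varphi(x/n).$$
The ordinary gradient of $\varphi$ is written $\partial\varphi$. Constants $C$ never depend on $n$.

Besides elementary analysis, we use four standard results.

**(P) Supercritical connectivity.** *There are $C,\gamma>0$ such that a box of radius $r$ is good with probability at least $1-Ce^{-\gamma r}$.*

See [Pi, Theorem 3.1] with [GM] for $d\ge3$, and [CM, Theorem 9] or [PP, Theorem 5] for $d=2$. This estimate is also an input to [CCK].

**(E) The ergodic theorem** [Kr, Ch. 6]. *If $F\in L^q(\mathbb P)$ with $1<q<\infty$, then almost surely $\|[F]\|_q\to\|F\|_{L^q(\mathbb P)}$, and $[F]\to\mathbb EF$ weakly in $L^q(K)$.*

This is the pointwise ergodic theorem for $|F|^q$ and $F$ on dilates of rational rectangles.

**(S) Compactness and the Sobolev inequality on a Euclidean cube** [AFP, Ch. 3].

1. *If $\|h_n\|_\infty+V(h_n)$ is bounded, then a subsequence of $h_n$ converges in every $L^q$, $q<\infty$. If $h_n\to h$ in $L^1$ and $h$ is smooth, then $\|\partial h\|_1\le C\liminf V(h_n)$.*
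2. *If $h$ vanishes on at least half of $\Lambda_n$, then $\|h\|_{d/(d-1)}\le CV(h)$.*

**(TK) The Trotter–Kurtz theorem** [EK, Theorems 1.6.1 and 4.2.11]. *Let $A$ generate a Feller process on $K$, and let $A_n$ generate Markov chains on finite sets $S_n\subset K$. Suppose that for each $f$ in a core of $A$ there are $u_n:S_n\to\mathbb R$ with*
$$\max_{S_n}\big(|u_n-f|+|A_nu_n-Af|\big)\to0.$$
*Then the chains converge in law to the Feller process, in the Skorokhod topology, whenever their starting points converge.*

We use (E) only for countably many cubes, exponents and random variables. None of them depends on a test function or a starting point, so one null set serves for the whole proof.

## 3. Extending functions from the cluster to the box

Let $R(x)$ be the least $r\ge1$ such that every box of radius at least $r$ containing $x$ is good. By (P),
$$\mathbb P(R(x)>r)\le C\sum_{s\ge r}(2s+1)^de^{-\gamma s}.$$
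Thus $R$ is a stationary field with an exponential tail. By Borel–Cantelli, $\max_{\Lambda_n}R=o(n)$ almost surely.

The clusters $\Gamma$ are nested:
$$\text{if }x\in B\subset B'\text{ and }B\text{ has radius at least }R(x),\text{ then }\Gamma(B)\subset\Gamma(B').\tag{1}$$
Indeed, pass from $B$ to $B'$ through increasing boxes whose radii grow by one at each step. All of them are good. At radius $r$ the cluster $\Gamma$ has diameter $2r\ge r+1$, so it lies in the next one.

From now on $n$ is so large that $2\max_{\Lambda_n}R\le nM$. Put $\mathcal C_n=\Gamma(\Lambda_n)$. By (1), $\mathcal C_n\subset\mathcal C_\infty$.

For $v:\mathcal C_n\to\mathbb R$, define $\nabla v=(\nabla_kv)_{k\le d}$ on $\Lambda_n$ by
$$\nabla_kv(x)=n\big(v(x+e_k)-v(x)\big)$$
if $\{x,x+e_k\}$ is an open edge of $\mathcal C_n$, and $\nabla_kv(x)=0$ otherwise. The walk on $\mathcal C_n$, sped up by $n^2$, has generator
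$$L_nv(x)=n^2\sum_{y\in\Lambda_n,\ y\sim x}\mu_{xy}\big(v(y)-v(x)\big).$$
In integrals, functions on $\mathcal C_n$ are extended by zero. Summation by parts gives
$$\int\nabla u\cdot\nabla v=-\int v\,L_nu.\tag{2}$$

**Lemma 3.**

(a) *If $x$ is joined by an open path in $\Lambda_n$ to a point at distance $R(x)$ from $x$, then $x\in\mathcal C_n$.*

(b) *There is a map $x\mapsto\hat x$ from $\Lambda_n$ to $\mathcal C_n$, equal to the identity on $\mathcal C_n$ and with $|\hat x-x|_\infty\le2R(x)$, such that $\bar v(x):=v(\hat x)$ satisfies*
$$V(\bar v)\le\int[W]\,|\nabla v|\qquad\text{for all }v:\mathcal C_n\to\mathbb R.\tag{3}$$
*Here $W$ is a random variable that does not depend on $n$ and has all moments.*

*Proof.* (a) Slide $B(x,R(x))$ into $\Lambda_n$. This gives a box $B_x$ of radius $R(x)$ with
$$B(x,R(x))\cap\Lambda_n\subset B_x\subset\Lambda_n.$$
Stop the path when it first reaches distance $R(x)$. It then lies in $B_x$ and has diameter at least $R(x)$. Hence $x\in\Gamma(B_x)$, and $\Gamma(B_x)\subset\mathcal C_n$ by (1).

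(b) Every $x\in\mathcal C_n$ has such a path, because $\mathcal C_n$ has diameter $2nM$. So we may choose $\hat x\in\Gamma(B_x)$ for each $x\in\Lambda_n$, with $\hat x=x$ on $\mathcal C_n$.

Let $\{x,y\}$ be an edge of $\Lambda_n$ with $R(y)\le R(x)$. Both $B_x$ and $B_y$ contain $x$, so they lie in a box $B\subset\Lambda_n$ of radius $2R(x)$. By (1), $\hat x$ and $\hat y$ are joined by a self-avoiding open path in $\Gamma(B)\subset\mathcal C_n$. Therefore
$$n|\bar v(x)-\bar v(y)|\le d\sum_{x'\in\Lambda_n:\ |x'-x|_\infty\le4R(x)}|\nabla v(x')|.$$
Summing over edges gives (3) with $W=2d^2\,\#\{x\in\mathbb Z^d:|x|_\infty\le4R(x)\}$. By Minkowski's inequality,
$$\|W\|_{L^q(\mathbb P)}\le2d^2\sum_x\mathbb P\big(4R(0)\ge|x|_\infty\big)^{1/q}<\infty.\qquad\square$$

Say that a statement holds *in the bulk* if, for every compact subset $S$ of the interior $K^\circ$, it holds on $nS$ for all large $n$. By Lemma 3(a), $\mathcal C_n=\mathcal C_\infty$ in the bulk. Hence (E) gives
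$$\mathbf 1_{\mathcal C_n}\to\theta\quad\text{weakly in }L^2(K).\tag{4}$$

## 4. The diffusion constant

Put $a_k=\mu_{0e_k}\mathbf 1_{\{0\in\mathcal C_\infty\}}$. For $i\le d$ and bounded random variables $F$, define elements of $L^2(\mathbb P;\mathbb R^d)$ by
$$Z^i=a_ie_i,\qquad DF=\big(a_k(F\circ\tau_{e_k}-F)\big)_{k\le d}.$$
Let $G^i$ be the projection of $Z^i$ onto the orthogonal complement of all the $DF$. Fix bounded random variables $F^i_j$ with
$$DF^i_j\to Z^i-G^i\quad\text{in }L^2(\mathbb P)\text{ as }j\to\infty.\tag{5}$$

We need two properties of $G^i$. First, by stationarity,
$$0=\mathbb E(G^i\cdot DF)=\mathbb E\Big(F\sum_k\big((a_kG^i_k)\circ\tau_{-e_k}-a_kG^i_k\big)\Big)$$
for every bounded $F$. So the lattice vector field $([a_kG^i_k])_k$ is almost surely divergence free. In the bulk, $\nabla_kv(x)=n[a_k](x)(v(x+e_k)-v(x))$. Summation by parts therefore gives
$$\int[G^i]\cdot\nabla v=0\quad\text{for }v\text{ supported in the bulk}.\tag{6}$$

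Second, for $\xi\in\mathbb R^d$,
$$\mathbb E\Big|\sum_i\xi_iG^i\Big|^2=\frac12\inf_F\ \mathbb E\sum_{y\sim0}\mu_{0y}\mathbf 1_{\{0\in\mathcal C_\infty\}}\big(\xi\cdot y-F\circ\tau_y+F\big)^2.\tag{7}$$
This quadratic form is invariant under permutations and sign changes of the coordinates, because $\mathbb P$ is. So it equals $\sigma|\xi|^2$ for some $\sigma\in[0,\infty)$, and
$$\mathbb E(G^i\cdot Z^l)=\mathbb E(G^i\cdot G^l)=\sigma\delta_{il}.\tag{8}$$
Set $\kappa=\sigma/\theta$. The constant in Theorem 1 will be $c=2\kappa$.

## 5. Convergence in mean

A *cosine* is a function
$$y\mapsto\prod_{i=1}^d\cos\frac{\pi\nu_i(y_i-z_i+M)}{2M},\qquad\nu\in\mathbb Z_+^d.$$
The cosines are eigenfunctions of $\Delta$ with zero normal derivative on $\partial K$. Their span is dense in $C(K)$.

Fix a cosine $f$, put $g=f-\kappa\Delta f$, and let $u_n$ solve the finite linear system
$$u_n-L_nu_n=g^{(n)}\quad\text{on }\mathcal C_n.\tag{9}$$
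The maximum principle and (2) give
$$\|u_n\|_\infty\le\|g\|_\infty,\qquad\|L_nu_n\|_\infty\le2\|g\|_\infty,\qquad\|\nabla u_n\|_2^2\le2\|g\|_\infty^2.\tag{10}$$

**Proposition 4.** *We have $\bar u_n\to f$ in $L^1(K)$. Moreover, $\kappa>0$.*

*Proof.* **Step 1: compactness.** By (3), (10) and (E),
$$\limsup_nV(\bar u_n)\le\sqrt2\,\|W\|_{L^2(\mathbb P)}\|g\|_\infty.\tag{11}$$
Let $J^i_n=[Z^i]\cdot\nabla u_n$. This is just $\nabla_iu_n$, so it is bounded in $L^2$. By (S), every subsequence has a further subsequence along which $\bar u_n\to u$ in every $L^q$, $q<\infty$, and $J_n\to J$ weakly in $L^2$. It suffices to show that $u=f$.

**Step 2: $J$ is the gradient of $\sigma u$.** For smooth $\varphi$, the mean value theorem gives
$$\varphi^{(n)}=\varphi+o(1),\qquad\nabla_k\varphi^{(n)}=\sum_l\big(\partial_l\varphi+o(1)\big)[Z^l_k]\quad\text{on open edges of }\mathcal C_n,\tag{12}$$
with uniform errors.

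Let $\psi\in C_c^\infty(K^\circ)$. On open edges of $\mathcal C_n$ we have the product rule
$$\nabla_k(\psi^{(n)}v)(x)=\psi^{(n)}(x+e_k)\nabla_kv(x)+v(x)\nabla_k\psi^{(n)}(x).$$
In the bulk, $[Z^l_k]$ vanishes off these edges. So, whenever $\|v_n\|_\infty+\|\nabla v_n\|_2$ is bounded,
$$\nabla(\psi^{(n)}v_n)=\psi\nabla v_n+\bar v_n\sum_l\partial_l\psi\,[Z^l]+o(1)\quad\text{in }L^2.\tag{13}$$

To find the limit of $\int\psi J_n^i=\int\psi\,[Z^i]\cdot\nabla u_n$, take $F=F^i_j$ and split
$$Z^i=G^i+DF+(Z^i-G^i-DF).$$

For the first term, apply (6) to $v=\psi^{(n)}u_n$ and use (13):
$$\int\psi\,[G^i]\cdot\nabla u_n=-\sum_l\int\bar u_n\,\partial_l\psi\,[G^i\cdot Z^l]+o(1)\ \longrightarrow\ -\sigma\int u\,\partial_i\psi.$$
Here $\bar u_n$ converges strongly, and $[G^i\cdot Z^l]\to\sigma\delta_{il}$ weakly by (E) and (8).

For the second term, (13) with $v_n=[F]/n$ gives $\nabla(\psi^{(n)}[F]/n)=\psi[DF]+o(1)$ in $L^2$. By (2) and (10),
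$$\int\psi\,[DF]\cdot\nabla u_n=-\frac1n\int\psi^{(n)}[F]\,L_nu_n+o(1)\ \longrightarrow\ 0.$$

By Cauchy–Schwarz and (E), the third term contributes at most $C\|Z^i-G^i-DF^i_j\|_{L^2(\mathbb P)}$ in the limit, with $C$ independent of $j$. Letting $j\to\infty$ and using (5), we get
$$\int\psi J^i=-\sigma\int u\,\partial_i\psi.$$
Thus $\sigma u\in W^{1,2}(K^\circ)$, with gradient $J$.

**Step 3: $u=f$.** Let $\varphi$ be a cosine. By (2) and (9),
$$\int\nabla u_n\cdot\nabla\varphi^{(n)}=\int\mathbf 1_{\mathcal C_n}\big(g^{(n)}-\bar u_n\big)\varphi^{(n)}.$$
Passing to the limit with (12) and (4) gives
$$\int J\cdot\partial\varphi=\theta\int(g-u)\varphi.$$
Since $\varphi$ has zero normal derivative, Step 2 and Green's formula show that the left side equals $-\sigma\int u\Delta\varphi$. Hence
$$\int u\,(\varphi-\kappa\Delta\varphi)=\int g\varphi=\int f\,(\varphi-\kappa\Delta\varphi).$$
The function $\varphi-\kappa\Delta\varphi$ is a positive multiple of $\varphi$. So $u-f$ is orthogonal to every cosine, and $u=f$.

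**Step 4: $\kappa>0$.** We have not yet used positivity of $\kappa$. By (11) and (S),
$$\|\partial f\|_1\le C\|f-\kappa\Delta f\|_\infty$$
for every cosine $f$, with $C$ independent of $f$. If $\kappa=0$, this fails for cosines of high frequency. $\square$

## 6. Uniform convergence

**Proposition 5.** *We have $\max_{\mathcal C_n}|u_n-f^{(n)}|\to0$.*

*Proof.* Let $w=u_n-f^{(n)}$ on $\mathcal C_n$. It is bounded uniformly in $n$. Also $\bar w\to0$ in $L^1$, by Proposition 4 and because $\max_x|\hat x-x|_\infty=o(n)$.

For $s>0$, let $m(s)$ be the fraction of points of $\Lambda_n$ at which $\bar w>s$, and put $v=(w-s)_+$. Both $v$ and $\nabla v$ vanish outside a set of measure $(d+1)m(s)$. Constants below do not depend on $n$ or $s$.

The map $t\mapsto(t-s)_+$ is nondecreasing and 1-Lipschitz, so $|\nabla v|^2\le\nabla v\cdot\nabla w$. By (2), (10) and the boundedness of $\nabla f^{(n)}$,
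$$\|\nabla v\|_2^2\le-\int v\,L_nu_n-\int\nabla v\cdot\nabla f^{(n)}\le Cm(s)+Cm(s)^{1/2}\|\nabla v\|_2.\tag{14}$$
Thus $\|\nabla v\|_2\le Cm(s)^{1/2}$. By (3), Hölder's inequality and (E),
$$V(\bar v)\le C\,\|[W]\|_{2d}\,\|\nabla v\|_2\,m(s)^{\frac12-\frac1{2d}}\le Cm(s)^{1-\frac1{2d}}.\tag{15}$$

Suppose $m(s)\le\frac12$. Then the Sobolev inequality in (S) applies to $\bar v=(\bar w-s)_+$. For every $t>0$ it gives
$$t\,m(s+t)^{1-\frac1d}\le\|\bar v\|_{d/(d-1)}\le C_1m(s)^{1-\frac1{2d}}.$$
Taking $t=2C_1m(s)^{1/(2d)}$, we find
$$m\big(s+2C_1m(s)^{1/(2d)}\big)\le\tfrac12m(s).$$

Iterate this bound. Since $m$ takes values in $|\Lambda_n|^{-1}\mathbb Z_+$, it reaches zero after finitely many steps. The increments of the level are bounded by a geometric series, so
$$\max w\le s+2C_1\sum_{j\ge0}\big(2^{-j}m(s)\big)^{1/(2d)}=s+Cm(s)^{1/(2d)}.$$
For each fixed $s>0$ we have $m(s)\le\|\bar w\|_1/s\to0$. Hence $\limsup_n\max w\le0$. The same argument applies to $-w$. $\square$

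## 7. Proof of Theorem 1

**The cube.** Let $X^K$ be reflecting Brownian motion on $K$, and let $c=2\kappa\in(0,\infty)$. The cosines are eigenfunctions of the Feller semigroup of $(X^K_{ct})$, whose generator acts on them as $\kappa\Delta$. Their span is dense and invariant, so it is a core [EK, Proposition 1.3.3].

For each cosine $f$, equation (9) gives
$$L_nu_n-(\kappa\Delta f)^{(n)}=u_n-f^{(n)},$$
which tends to zero uniformly on $\mathcal C_n$ by Proposition 5. By linearity, (TK) applies. Thus, almost surely and for every $K$, the rescaled walk on $\mathcal C_n$ converges in law to $(X^K_{ct})$ from every convergent sequence of starting points.

**The orthant.** Let $x_n\in n^{-1}\mathcal C$ converge to $x\in H$. Take an integer $M>|x|_\infty$ and
$$K=[0,2M]^{d_1}\times[-M,M]^{d_2}.$$
At every $y\in\mathbb L$ with $|y|_\infty<nM$, the graphs $\mathbb L$ and $\Lambda_n$ have the same edges. The vertex $nx_n$ starts an infinite open path in $\mathbb L$, and $R(nx_n)=o(n)$. So Lemma 3(a) gives $nx_n\in\mathcal C_n$ for large $n$.

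The rescaled walks on $\mathcal C$ and on $\mathcal C_n$, both started from $x_n$, can therefore be coupled to agree until they reach $\{|y|_\infty\ge M\}$. The same holds for $X$ and $X^K$ started from $x$.

Fix $T>0$ and put
$$\varepsilon_M=P_x\Big(\sup_{t\le T}|X_{ct}|_\infty\ge M\Big).$$
The coupled Brownian motions differ on $[0,T]$ with probability at most $\varepsilon_M$. By the convergence in the cube and the portmanteau theorem, the coupled walks differ on $[0,T]$ with probability at most $\varepsilon_M+o(1)$. So for every bounded continuous functional $\Phi$ of paths on $[0,T]$,
$$\limsup_n\big|E\,\Phi(n^{-1}Y_{n^2\cdot})-E\,\Phi(X_{c\,\cdot})\big|\le4\|\Phi\|_\infty\,\varepsilon_M.$$
As $M\to\infty$, $\varepsilon_M\to0$. Since $T$ was arbitrary, Theorem 1 follows. $\square$

## 8. Proof of Theorem 2

Rescale time so that $b=1$. The only new idea is to make test functions constant across edges of large conductance.

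Choose $\beta$ with $\mathbb P(\mu_e>\beta)\le1/(4d)$, and call $e$ *heavy* if $\mu_e>\beta$. By counting paths, the heavy cluster of $x$ in $\mathbb Z^d$ reaches distance $r$ with probability at most $2^{-r}$. Let $\rho(x)\in\mathbb R^d$ be its barycentre. Then $\rho(x)-x$ is stationary with an exponential tail, so $\max_{\Lambda_n}|\rho(x)-x|=o(n)$ almost surely.

Keep the formula for $L_n$. Multiply $\nabla_kv(x)$ by $\sqrt{\mu_{x,x+e_k}}$, and redefine
$$a_k=\sqrt{\mu_{0e_k}}\,\mathbf 1_{\{0\in\mathcal C_\infty\}},\qquad Z^i_k=a_k\big(\rho_i(e_k)-\rho_i(0)\big),\qquad\varphi^{(n)}(x)=\varphi(\rho(x)/n).$$
Since $\rho$ is constant across heavy edges, $|Z^i_k|\le\sqrt\beta\,|\rho(e_k)-\rho(0)|$. Thus $Z^i$ has all moments.

**Section 3.** Identity (2) still holds. So does (3), because open edges have $\mu_e\ge1$. Nothing else involves the values of the conductances.

**Section 4.** Use only those bounded $F$ for which $DF\in L^2(\mathbb P)$. These include every bounded $F$ that vanishes outside $\{\sum_{y\sim0}\mu_{0y}\le N\}$ for some $N$. For such $F$, both $a_kF$ and $a_k(F\circ\tau_{e_k})$ are bounded. So the computation before (6) is valid, and since $N$ is arbitrary it still proves (6).

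In (7), $\xi\cdot y$ becomes $\xi\cdot(\rho(y)-\rho(0))$. Barycentres commute with lattice symmetries, so (8) follows as before.

**Section 5.** The mean value theorem and the bound $\rho(x)-x=o(n)$ give (12), and hence (13). By Hölder's inequality and (E), $J^i_n=[Z^i]\cdot\nabla u_n$ is now bounded in $L^{3/2}$, and $G^i\cdot Z^l\in L^{3/2}(\mathbb P)$.

Take the weak limits of $J_n$ and $[G^i\cdot Z^l]$ in $L^{3/2}$. This suffices because $\bar u_n\to u$ in $L^3$. We obtain $\sigma u\in W^{1,3/2}(K^\circ)$, where Green's formula is still valid.

**Section 6.** By (12) and (E), $\nabla f^{(n)}$ is bounded in $L^{4d}$. In (14), the factor $m(s)^{1/2}$ therefore becomes $m(s)^{1/2-1/(4d)}$, and we get $\|\nabla v\|_2\le Cm(s)^{1/2-1/(4d)}$. Then
$$V(\bar v)\le C\,\|[W]\|_{4d}\,\|\nabla v\|_2\,m(s)^{\frac12-\frac1{4d}}\le Cm(s)^{1-\frac1{2d}}.$$
This is (15), and the rest of the argument is unchanged.

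**Section 7** applies as written. It also shows that $Y$ does not explode. Indeed, take $nx_n$ to be a fixed vertex. The probability of explosion before time $n^2T$ is then at most $\varepsilon_M+o(1)$ for every $M$. $\square$
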